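# Polaron-polaron interactions in a Bose medium at arbitrary coupling strength

Claude

*Autonomous unpublished manuscript*

## Abstract

Analytic results for the interaction between two mobile polarons are largely restricted to weak impurity-medium coupling. We derive exact results that hold at any coupling strength when the medium is bosonic. In the absence of a bare interaction, two degenerate bosonic impurities can never repel at fixed medium density, and the Hartree term is an upper bound on their interaction at fixed chemical potential. They also always bunch, so that a weak bare contact repulsion is always enhanced. We bound the two-polaron energy by a two-body problem whose potential is fixed by the dressing cloud of one polaron, which gives a sufficient condition for bipolaron formation. For the Fröhlich Hamiltonian, we prove that the known perturbative formulas are one-sided bounds at every coupling strength. A solvable example shows that the sign rule can fail in a Fermi medium, so the statistics of the medium matter beyond second order.

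## 1 Introduction

An impurity in a quantum fluid deforms its surroundings and propagates as a quasiparticle, the polaron. At finite impurity density the polarons interact through the fluid, and this interaction decides whether the mixture is stable and whether the impurities pair. The problem goes back to helium mixtures [3] and is now studied with ultracold atoms [4] and in two-dimensional semiconductors [5].

Much of the theory concerns exchange between non-degenerate impurities [6–8]. Levinsen, Bleu and Parish [2] showed that degenerate bosonic impurities behave differently, and carried their expansion in a Bose gas to fourth order in the impurity-medium coupling. Levinsen, Marchetti, Bleu and Parish [1] then classified the interaction for all impurity statistics, at fixed medium density and at fixed chemical potential. They also related the two constraints exactly. Their signs and explicit formulas are obtained at second order in the impurity-medium coupling and first order in the bare impurity interaction.

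At strong coupling, truncated wave functions, diagram resummations and Monte Carlo simulations have been used to study bipolarons [9,10] and, recently, fermionic Fermi polarons [11]. Rigorous work has addressed the binding energy of two impurities [12,13]. The quasiparticle interaction, however, is an energy shift of order one over the volume, on which a bound on the binding energy is silent. To our knowledge, its sign for bosonic impurities has not been established beyond perturbation theory.

Here we extend the results of Ref. [1] for degenerate bosonic and distinguishable impurities in a Bose medium to arbitrary coupling, in the form of exact inequalities. The tools have precedents. The use of a positive path measure follows the mass inequalities of QCD [14] and spectral convexity [15], and its classical counterpart is Widom's insertion method [16]. Product wave functions are standard for helium mixtures [17]. The correlation inequality that we use is due to Ginibre [18,19], and related positivity arguments have been applied to polaron energies by Miyao [20]. Our contribution is the resulting set of bounds on the quasiparticle interaction.

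Section 2 states the results. Section 3 treats the two constraints on a general Bose medium, and Section 4 derives the quantitative bounds. Section 5 turns to Fermi media, and Section 6 concludes. The proofs for the Fröhlich Hamiltonian are in Appendix A.

## 2 Summary of results

We consider bosons of mass $m_b$ and density $n$ in a periodic box of volume $V$, and set $\hbar=k_B=1$. Their positions are $X=(\mathbf x_1,\dots,\mathbf x_N)$. Their Hamiltonian $H_m$ contains an arbitrary translation-invariant interaction, which need not be weak.

An impurity of species $\sigma$ has mass $m_\sigma$ and feels the potential $\sum_i u_\sigma(\mathbf r-\mathbf x_i)$, of any sign and strength. Two impurities may also have an even bare interaction $v(\mathbf r)$, with Fourier transform $v_{\mathbf k}$. All potentials are smooth. Inequalities between energies carry over to hard-core or zero-range limits whenever the energies converge.

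Let $\Omega=-T\ln Z$, with subscripts listing the impurities present. The polaron interaction is

$$F_{\sigma\sigma'}=V\left(\Omega_{\sigma\sigma'}-\Omega_\sigma-\Omega_{\sigma'}+\Omega_0\right).\tag{1}$$

We write $F_n$ at fixed $N$ and $F_\mu$ at fixed chemical potential, where we assume that the sums over $N$ converge.

The two impurities in Eq. (1) are distinguishable, and we call them *twins* if $\sigma=\sigma'$. The ground state of twins is positive and unique, and hence symmetric. At $T=0$, $F_{n,\sigma\sigma}$ is therefore the interaction of identical bosons with $\mathbf p_1=\mathbf p_2=0$ defined in Ref. [1]. At $T>0$ and $V\to\infty$, Eq. (1) is the coefficient of $n_\sigma n_{\sigma'}$ in the free energy density of two dilute components. A bipolaron corresponds to $F\to-\infty$.

In the thermodynamic limit the two constraints are related by [1,3]

$$F_{\mu,\sigma\sigma'}=F_{n,\sigma\sigma'}-\frac{\Delta N_\sigma\Delta N_{\sigma'}}{\mathcal N}.\tag{2}$$

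Here $\Delta N_\sigma=-\partial E_{{\rm pol},\sigma}/\partial\mu$, $E_{{\rm pol},\sigma}=\Omega_\sigma-\Omega_0$ and $\mathcal N=\partial n/\partial\mu$. We use Eq. (2) to define $F_\mu$ at $T=0$. Upper bounds for $V\to\infty$ refer to the limit superior.

| Case | Second order [1] | Any coupling |
|---|---|---|
| Twins, $v=0$, fixed $n$ | $F_n=0$ | $F_n\le0$, and Eq. (7) |
| Twins, $v=0$, fixed $\mu$ | $F_\mu=-\Delta N_\sigma^2/\mathcal N$ | $F_\mu\le-\Delta N_\sigma^2/\mathcal N$ |
| Twins, first order in $v$ | enhancement $h=h_2$ | $h\ge0$; $h\ge h_2$ (Fröhlich) |
| Different species, $v=0$ | $F_{n,\uparrow\downarrow}=0$ | $F_{n,\uparrow\downarrow}^2\le F_{n,\uparrow\uparrow}F_{n,\downarrow\downarrow}$ |
| $v_{\mathbf k}\le0$, $g_{b\uparrow}g_{b\downarrow}>0$ | $F_n<g_{\uparrow\downarrow}$, first order in $v$ | $F_n<g_{\uparrow\downarrow}$, all orders in $v$ (Fröhlich) |

**Table 1.** Perturbative results and their exact counterparts. Entries not marked "Fröhlich" hold in any Bose medium. The symbols and conditions are given below.

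### 2.1 Medium constraints

**Result I.** For $v=0$, in any dimension,

$$F_{n,\sigma\sigma}\le0,\qquad F_{\mu,\sigma\sigma}\le-\frac{\Delta N_\sigma^2}{\mathcal N},\qquad F_{n,\uparrow\downarrow}^2\le F_{n,\uparrow\uparrow}F_{n,\downarrow\downarrow}.\tag{3}$$

The first inequality holds in every box for $T\ge0$. The second holds for $V\to\infty$ and $T\ge 0$. The third holds for $V\to\infty$ and $T>0$, when its right side is finite.

A weak bare interaction shifts $F$ according to

$$F=F|_{v=0}+v_0+\frac1V\sum_{\mathbf k\ne0}v_{\mathbf k}h(\mathbf k)+O(v^2),\qquad h(\mathbf k)=V\langle e^{i\mathbf k\cdot(\mathbf r_1-\mathbf r_2)}\rangle_{v=0}.\tag{4}$$

For twins, $h(\mathbf k)\ge0$ at every $\mathbf k$ and every coupling strength.

The medium-enhanced repulsion of Refs. [1,2] is thus an exact property of the *slope* of $F$ with respect to $v$. The offset $F|_{v=0}$ always acts in the opposite direction.

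### 2.2 Dressing cloud and bipolarons

**Result II.** At $T=0$, for any two species, any $v$ and any real periodic function $f$,

$$\frac{F_{n,\uparrow\downarrow}}V\le\frac{\int d\mathbf r\left[G\,|\nabla f|^2/2m_{\uparrow\downarrow}+(Gv-M)f^2\right]}{\int d\mathbf r\,Gf^2}.\tag{5}$$

Here $m_{\uparrow\downarrow}$ is the reduced mass. The functions $G(\mathbf r)$ and $M(\mathbf r)$ are built from the *single*-polaron ground states in Eq. (15).

For twins with $v=0$, let $\delta n_{\mathbf k}$ be the Fourier transform of the dressing cloud, $\chi(\mathbf k)$ the static density response of the pure medium, and $\gamma=G(0)\ge1$. Then

$$\frac{F_{n,\sigma\sigma}}V\le\frac1\gamma\,\inf{\rm spec}\left[-\frac{\gamma}{m_\sigma}\nabla^2-U(\mathbf r)\right],\qquad U_{\mathbf k\neq 0}=\frac{|\delta n_{\mathbf k}|^2}{\chi(\mathbf k)},\quad U_0=0.\tag{6}$$

A bound state of this two-body problem therefore implies a bipolaron. If $\gamma$ and $U_{\mathbf k}$ converge as $V\to\infty$, then in three dimensions

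$$F_{n,\sigma\sigma}\le-\frac{m_\sigma}{\gamma^2}\int_{\mathbf k}\frac{|\delta n_{\mathbf k}|^4}{k^2\chi(\mathbf k)^2},\qquad \int_{\mathbf k}\equiv\int\frac{d^3k}{(2\pi)^3}.\tag{7}$$

In two dimensions a bipolaron forms at any coupling, provided that $\gamma$ stays bounded and that $U_{\mathbf k}$ stays above a positive constant at small nonzero $k$.

### 2.3 Perturbation theory as a bound

Consider the three-dimensional Fröhlich Hamiltonian used in Ref. [1], Eq. (20) below, at $T=0$. Its impurity-medium couplings are $g_{b\sigma}$ and its boson-boson coupling is $g_{bb}$. Let $h_2(\mathbf k)$ be the second-order value of $h$, and $F_4$ the fourth-order value of $F_n$ at $v=0$. Both are given in Eq. (21).

**Result III.** For every momentum cutoff and every coupling strength:

**(a)** $F_{n,\uparrow\downarrow}\le v_0$ in every box, for any $v$ and any signs of the $g_{b\sigma}$.

**(b)** Let $g_{b\uparrow}g_{b\downarrow}\ge0$ and $v_{\mathbf k}\le0$. Then $F_{n,\uparrow\downarrow}$ is a non-increasing function of $|g_{b\uparrow}|$ and $|g_{b\downarrow}|$. For $V\to\infty$ it lies below any partial sum of the ladder and crossed-ladder diagrams with bare propagators. In particular, if $v$ alone has no bound state or zero-energy resonance,

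$$F_{n,\uparrow\downarrow}\le g_{\uparrow\downarrow}+\int_{\mathbf k}v_{\mathbf k}h_2(\mathbf k)+F_4,\tag{8}$$

where $g_{\uparrow\downarrow}=2\pi a_{\uparrow\downarrow}/m_{\uparrow\downarrow}$ contains the exact scattering length of $v$.

**(c)** Let $g_{b\uparrow}g_{b\downarrow}\ge0$. Then $h(\mathbf k)\ge h_2(\mathbf k)$, up to an error that vanishes as $V\to\infty$.

When the cutoff is removed,

$$\int_{\mathbf k}h_2=2g_{b\uparrow}g_{b\downarrow}\sqrt{\frac{m_b^3n}{g_{bb}}}\,A,\qquad F_4=-\frac{g_{b\uparrow}^2g_{b\downarrow}^2}{2g_{bb}}\sqrt{\frac{m_b^3n}{g_{bb}}}\,A,\tag{9}$$

with $A$ the mass-ratio function of Ref. [1], recalled in Eq. (22). The enhancement calculated in Ref. [1] is therefore a lower bound at all couplings. Part (a) supplies a ceiling: no enhancement can lift $F_n$ above the Born value of the bare potential.

### 2.4 Range of validity

The bounds concern ground states and thermal equilibrium, with impurities that couple to the medium through additive potentials. They do not cover metastable branches, two-channel models, or identical fermionic impurities.

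For non-degenerate bosons we have only a conditional statement. If slow polarons scatter in the $s$ wave with a finite scattering length, then $F_\mu$ is twice its degenerate value. Equations (2) and (3) then give $F_\mu\le-2\Delta N_\sigma^2/\mathcal N$ and $F_n\le-\Delta N_\sigma^2/\mathcal N$ for $v=0$, so that the exchange formula of Refs. [7,8] is also an upper bound. We do not prove the scattering assumption.

## 3 Constraints on the medium response

### 3.1 World-line representation

We set $v=0$ and $\beta=1/T$. By the Feynman-Kac formula, $Z_0$ is an integral over world lines $X(\tau)$ that close up to a permutation. At fixed $\mu$ it also includes a sum over $N$. For bosons all weights are positive, and they define an average $\langle\cdots\rangle_X$.

In a given background of world lines, one impurity has the partition function

$$Q_\sigma[X]=\oint\mathcal D\mathbf r\,\exp\Big\{-\int_0^\beta d\tau\Big[\tfrac12m_\sigma\dot{\mathbf r}^2+\sum_iu_\sigma(\mathbf r-\mathbf x_i)\Big]\Big\}>0.$$

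Different impurities are independent once $X$ is given. Hence $Z_\sigma=Z_0\langle Q_\sigma\rangle_X$ and $Z_{\sigma\sigma'}=Z_0\langle Q_\sigma Q_{\sigma'}\rangle_X$. With $w_\sigma=Q_\sigma/\langle Q_\sigma\rangle_X$, Eq. (1) becomes

$$F_{\sigma\sigma'}=-TV\ln\left[1+{\rm Cov}(w_\sigma,w_{\sigma'})\right].\tag{10}$$

### 3.2 Identical impurities

For twins the covariance is a variance, so $F_{\sigma\sigma}\le0$ under either constraint. Taking $T\to0$ in a fixed box gives the ground-state statement.

The argument extends to any number $j$ of twins, since $\langle Q^j\rangle_X^2\le\langle Q^{j+1}\rangle_X\langle Q^{j-1}\rangle_X$. The ground-state energies of $j$ identical bosonic impurities therefore obey $E_{j+1}-2E_j+E_{j-1}\le0$ at every concentration.

Now add a real functional $B[X]$ to the action of the medium, and denote the modified potentials by $\Omega(B)$. The Cauchy-Schwarz inequality gives $\langle Qe^{-B}\rangle_X^2\le\langle Q^2\rangle_X\langle e^{-2B}\rangle_X$, with equality for $e^{-B}=Q$. Thus

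$$\Omega_{\sigma\sigma}=\min_B\left[2\Omega_\sigma(B)-\Omega_0(2B)\right].\tag{11}$$

The two-polaron free energy is determined exactly by problems with at most one impurity.

A practical form follows from the perturbation $H_m\to H_m+\lambda\hat O$, where $\hat O$ is a function of the medium configuration. With $O=\int_0^\beta\hat O\,d\tau$, differentiation at $\lambda=0$ gives

$$\partial_\lambda E_{{\rm pol},\sigma}=T\,{\rm Cov}(w_\sigma,O),\qquad \mathcal X\equiv-\frac{\partial_\lambda^2\Omega_0}{V}=\frac TV\,{\rm Var}(O).$$

Inserting ${\rm Var}(w)\ge{\rm Cov}(w,O)^2/{\rm Var}(O)$ in Eq. (10), we obtain

$$F_{\sigma\sigma}\le-TV\ln\left[1+\frac{(\partial_\lambda E_{{\rm pol},\sigma})^2}{TV\mathcal X}\right]\ \xrightarrow{V\to\infty}\ -\frac{(\partial_\lambda E_{{\rm pol},\sigma})^2}{\mathcal X}.\tag{12}$$

The limit assumes that the two derivatives converge. Choosing $\hat O=N$ at fixed $\mu$ gives the second inequality in Eq. (3) for $T>0$. At $T=0$ it follows from Eq. (2) and $F_n\le0$. Any parameter of the boson-boson potential gives a further bound of the same form, now also at fixed density.

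### 3.3 Multiple impurity components

Let $T>0$. If the $F_{\sigma\sigma}$ stay finite, the variances in Eq. (10) are $O(1/V)$, and

$$F_{\sigma\sigma'}=-TV\,{\rm Cov}(w_\sigma,w_{\sigma'})+O(1/V).\tag{13}$$

The matrix $-F$ is then a covariance matrix and is positive semidefinite. At fixed $N$ this is the third inequality in Eq. (3).

At fixed $\mu$ we have ${\rm Cov}(w_\sigma,N)=\Delta N_\sigma$ and ${\rm Var}(N)=TV\mathcal N$. The last term of Eq. (2) is thus the contribution to Eq. (13) from the projection of $w_\sigma$ on $N$. Moreover, the weak-coupling sign of $F_{\mu,\uparrow\downarrow}$, namely $-{\rm sign}(\Delta N_\uparrow\Delta N_\downarrow)$, persists whenever $F_{n,\uparrow\uparrow}F_{n,\downarrow\downarrow}<(\Delta N_\uparrow\Delta N_\downarrow/\mathcal N)^2$.

### 3.4 Bunching

Equation (4) is first-order perturbation theory about the exact state at $v=0$. Given $X$, the positions of two twins at $\tau=0$ are independent and identically distributed. Let $\zeta_{\mathbf k}[X]$ be the conditional mean of $e^{i\mathbf k\cdot\mathbf r_1}$. Averaging over $X$ in the presence of both impurities, we find

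$$h(\mathbf k)=V\langle|\zeta_{\mathbf k}|^2\rangle\ge0.\tag{14}$$

This completes the proof of Result I.

## 4 Impurities in a Bose gas

### 4.1 Single-polaron problem

We now work at $T=0$ and fixed $N$. Let $\Psi_0(X)>0$ be the normalized ground state of the medium, with energy $E_0$, and let $\langle\cdots\rangle_0$ denote averages in this state. We write the exact polaron ground state, of energy $E_\sigma$, as

$$\Psi_\sigma=V^{-1/2}\varphi_\sigma(\mathbf r,X)\Psi_0(X),\qquad q_\sigma=\varphi_\sigma^2.$$

Translation invariance gives $\langle q_\sigma(\mathbf r)\rangle_0=1$. The functions in Eq. (5) are

$$G(\mathbf r)=\langle q_\uparrow(\mathbf r)q_\downarrow(0)\rangle_0,\qquad M(\mathbf r)=\frac1{4m_b}\langle\nabla_Xq_\uparrow(\mathbf r)\cdot\nabla_Xq_\downarrow(0)\rangle_0.\tag{15}$$

### 4.2 Polaron interactions at fixed medium density

Let $\Phi=\varphi_\uparrow\varphi_\downarrow\Psi_0$, and let $H'$ be the two-impurity Hamiltonian without $v$. We use the identity

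$$\nabla^2(abc)=b\nabla^2(ac)+a\nabla^2(bc)-ab\nabla^2c+2c\,\nabla a\cdot\nabla b$$

together with the Schrödinger equations for $\Psi_\uparrow$, $\Psi_\downarrow$ and $\Psi_0$. All potentials cancel, however strong they are, and we are left with

$$(H'-E_\uparrow-E_\downarrow+E_0)\Phi=-\frac{\Psi_0}{m_b}\nabla_X\varphi_\uparrow\cdot\nabla_X\varphi_\downarrow.\tag{16}$$

For the trial state $f(\mathbf r_\uparrow-\mathbf r_\downarrow)\Phi$, integration by parts gives

$$\langle f\Phi|H'|f\Phi\rangle=\int f^2\,\Phi H'\Phi+\int\Phi^2\frac{|\nabla f|^2}{2m_{\uparrow\downarrow}}.$$

We insert Eq. (16), use $\varphi\nabla\varphi=\nabla q/2$, add $v$, and integrate over $X$. The variational principle then yields Eq. (5).

For twins, define $q_{\mathbf k}=\int d\mathbf r\,q\,e^{i\mathbf k\cdot\mathbf r}$ and $\rho_{\mathbf k}=\sum_ie^{i\mathbf k\cdot\mathbf x_i}$, and write $K=H_m-E_0$. For any function $a(X)$ we have $\langle a^*Ka\rangle_0=\langle|\nabla_Xa|^2\rangle_0/2m_b$. Hence

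$$M_{\mathbf k}=\frac{\langle q_{\mathbf k}^*Kq_{\mathbf k}\rangle_0}{2V}\ge0.$$

For $\mathbf k\ne0$, the dressing cloud and the static response are

$$\delta n_{\mathbf k}=\Big\langle\sum_ie^{i\mathbf k\cdot(\mathbf r-\mathbf x_i)}\Big\rangle_{\Psi_\sigma}=\frac{\langle\rho_{\mathbf k}^*q_{\mathbf k}\rangle_0}V,\qquad\chi(\mathbf k)=\frac2V\langle\rho_{\mathbf k}^*K^{-1}\rho_{\mathbf k}\rangle_0.$$

Applying the Cauchy-Schwarz inequality to $K^{-1/2}\rho_{\mathbf k}\Psi_0$ and $K^{1/2}q_{\mathbf k}\Psi_0$ gives

$$M_{\mathbf k}\ge\frac{|\delta n_{\mathbf k}|^2}{\chi(\mathbf k)}=U_{\mathbf k}.\tag{17}$$

With the usual long-wavelength limits $\delta n_{\mathbf k}\to\Delta N_\sigma$ and $\chi\to\mathcal N$, the right side becomes $\Delta N_\sigma^2/\mathcal N$. Equation (17) thus extends the Hartree term to all wave vectors.

### 4.3 Bipolarons

Take twins with $v=0$, and a real trigonometric polynomial $f$ with non-negative Fourier coefficients. The coefficients of $f^2$ are then non-negative too, so $\int Mf^2\ge\int Uf^2$. The Cauchy-Schwarz inequality also gives $0<G(\mathbf r)\le G(0)=\gamma$. The numerator of Eq. (5) is therefore at most

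$$\mathcal Q[f]=\int d\mathbf r\left[\frac\gamma{m_\sigma}|\nabla f|^2-Uf^2\right],\tag{18}$$

and the denominator is at most $\gamma\int f^2$. Whenever $\mathcal Q[f]\le0$, it follows that $F_n/V\le\mathcal Q[f]/(\gamma\int f^2)$.

Since $U_{\mathbf k}\ge0$, replacing the Fourier coefficients of $f$ by their moduli preserves the norm and cannot increase $\mathcal Q$. The restriction on $f$ thus leaves the infimum unchanged. As $\mathcal Q[1]=0$, the infimum is not positive, which proves Eq. (6).

To obtain Eq. (7), choose

$$f=1+\frac1V\sum_{k_1<k<k_2}\frac{m_\sigma U_{\mathbf k}}{\gamma k^2}e^{i\mathbf k\cdot\mathbf r}.$$

The term in $\mathcal Q$ that is cubic in $U$ is not positive and can be dropped. This gives $\mathcal Q\le-V^{-1}\sum m_\sigma U_{\mathbf k}^2/(\gamma k^2)$, while $\int f^2=V+O(1)$. We let $V\to\infty$, and then $k_1\to0$ and $k_2\to\infty$.

In two dimensions, suppose that $U_{\mathbf k}\ge c>0$ for $0<k<k_0$. Take $f_{\mathbf k}=1/(k^2+\kappa^2)$ for $k<k_0/2$, and zero otherwise. For $V\to\infty$ the kinetic term in Eq. (18) grows as $\ln(1/\kappa)$, while the attractive term grows at least as $\ln^2(1/\kappa)$. Hence $\mathcal Q<0$ at small $\kappa$, with $\int f^2$ finite, and the pair binds. This is the weak-attraction mechanism proposed for dimers in helium films [21], here without any expansion in the coupling.

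Equation (5) loses nothing at the order of Ref. [1]. In Bogoliubov theory, with the notation of Section 4.4, first-order perturbation theory gives $q_{\sigma\mathbf k}=-2g_{b\sigma}\rho_{\mathbf k}/(E_{\mathbf k}+\epsilon_{\mathbf k\sigma})$. Therefore

$$G_{\mathbf k}=\frac{4g_{b\uparrow}g_{b\downarrow}nW_{\mathbf k}^2}{(E_{\mathbf k}+\epsilon_{\mathbf k\uparrow})(E_{\mathbf k}+\epsilon_{\mathbf k\downarrow})},\qquad M_{\mathbf k}=\frac{E_{\mathbf k}}2G_{\mathbf k}.$$

Minimizing Eq. (5) to second order produces the terms $v_{\mathbf k}G_{\mathbf k}-(v_{\mathbf k}-M_{\mathbf k})^2/(\epsilon_{\mathbf k\uparrow}+\epsilon_{\mathbf k\downarrow})$. The coefficient of $v_{\mathbf k}$ is

$$h_2(\mathbf k)=G_{\mathbf k}\left(1+\frac{E_{\mathbf k}}{\epsilon_{\mathbf k\uparrow}+\epsilon_{\mathbf k\downarrow}}\right),\tag{19}$$

which is the summand found in Ref. [1].

### 4.4 The Fröhlich Hamiltonian

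Omitting the mean-field shifts, the Hamiltonian of Ref. [1] for two impurities reads

$$H=\sum_{\mathbf k}E_{\mathbf k}\beta_{\mathbf k}^\dagger\beta_{\mathbf k}+\sum_\sigma\Big[\frac{\mathbf p_\sigma^2}{2m_\sigma}+g_{b\sigma}\sqrt{\frac nV}\sum_{\mathbf k}W_{\mathbf k}e^{i\mathbf k\cdot\mathbf r_\sigma}(\beta_{\mathbf k}+\beta_{-\mathbf k}^\dagger)\Big]+v.\tag{20}$$

The sums run over $0<k<\Lambda$. Here $\epsilon_{\mathbf k\sigma}=k^2/2m_\sigma$, $\epsilon_{\mathbf kb}=k^2/2m_b$, $E_{\mathbf k}^2=\epsilon_{\mathbf kb}(\epsilon_{\mathbf kb}+2g_{bb}n)$ and $W_{\mathbf k}^2=\epsilon_{\mathbf kb}/E_{\mathbf k}$. We take $v_{\mathbf k}$ to be continuous and rapidly decaying.

We introduce the imaginary-frequency propagators

$$\chi_{\mathbf k}(\omega)=\frac{2n\epsilon_{\mathbf kb}}{\omega^2+E_{\mathbf k}^2},\qquad D_\sigma=\frac{2\epsilon_{\mathbf k\sigma}}{\omega^2+\epsilon_{\mathbf k\sigma}^2},$$

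with $\chi_{\mathbf k}=0$ outside the range $0<k<\Lambda$. Appendix A proves Result III with

$$h_2(\mathbf k)=g_{b\uparrow}g_{b\downarrow}\int\frac{d\omega}{2\pi}\chi_{\mathbf k}D_\uparrow D_\downarrow,\qquad F_4=-\frac{g_{b\uparrow}^2g_{b\downarrow}^2}2\int_{\mathbf k}\int\frac{d\omega}{2\pi}\chi_{\mathbf k}^2D_\uparrow D_\downarrow.\tag{21}$$

The first frequency integral reproduces Eq. (19). Its momentum integral for $\Lambda\to\infty$ was evaluated in Ref. [1], and is the first formula in Eq. (9) with

$$A=\frac{2z_\uparrow z_\downarrow}{\pi^2}\,\frac{\phi(z_\uparrow)-\phi(z_\downarrow)}{z_\uparrow^2-z_\downarrow^2},\qquad\phi(z)=\frac{z^2\arctan\sqrt{z^2-1}}{\sqrt{z^2-1}},\qquad z_\sigma=\frac{m_\sigma}{m_b}.\tag{22}$$

Since $\chi_{\mathbf k}^2=-\partial\chi_{\mathbf k}/\partial g_{bb}$, we have $F_4=\tfrac12g_{b\uparrow}g_{b\downarrow}\,\partial_{g_{bb}}\int_{\mathbf k}h_2$. This gives the second formula in Eq. (9). For identical impurities, the fourth-order term was already obtained perturbatively in Ref. [2].

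As a check, let all masses be equal, so that $A=4/3\pi^2$, and let all couplings equal $g=4\pi a/m_b$. The impurities are then simply labelled medium particles, and $F_n$ must equal $\partial\mu/\partial n$. Equation (9) gives

$$g+g\int_{\mathbf k}h_2+F_4=g\left[1+\left(\tfrac{64}3-\tfrac{16}3\right)\sqrt{na^3/\pi}\right],$$

which is the Lee-Huang-Yang result for this derivative.

## 5 Impurities in a Fermi gas

At second order, the signs found in Ref. [1] do not depend on the statistics of the medium. Result I, by contrast, relies on positive weights, and it can fail for fermions.

Consider two spinless fermions on a three-site ring, with hopping amplitude $-t<0$. The ground state is a doublet, separated from the next level by $3t$. Within this doublet the occupation of site $j$ is

$$\hat n_j=1-\tfrac23|\xi_j\rangle\langle\xi_j|,\qquad\langle\xi_j|\xi_{j'}\rangle=-\tfrac12\quad(j\ne j'),$$

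where $|\xi_j\rangle$ is the normalized projection of a hole on site $j$. We add bosonic impurities with hopping $-J<0$, an on-site repulsion $u$ to the fermions, and $v=0$. We take $u^2/t\ll J\ll u$ and measure energies from $E_0$.

For $J=0$, one impurity has three ground states $|j\rangle|\xi_j\rangle$, of energy $u/3$. Hopping connects them with matrix element $+J/2$, so $E_1=u/3-J/2$.

Two impurities have energy $2u/3$ on the same site and at least $u$ on different sites. A single hop takes the pair out of its ground manifold, so $E_2$ has no term linear in $J$. Consequently

$$E_2-2E_1+E_0=J+O(J^2/u,\,u^2/t)>0.$$

The polarons repel. No Bose medium on this ring could produce this sign, since the proof in Section 3.2 applies unchanged to bosons with the same sign of hopping. The example does not decide the sign in a uniform Fermi gas.

There is also a consequence for simulations. Suppose that a fixed-node calculation uses nodes that depend only on the medium coordinates, as for a plane-wave Slater determinant times a positive Jastrow factor. Its energy is then the lowest Dirichlet eigenvalue in a nodal cell, for which the path weights are positive. Section 3.2 applies, and gives $E_{j+1}-2E_j+E_{j-1}\le0$ for bosonic impurities with $v=0$. If the method of Ref. [11] is extended to bosonic impurities with such nodes, it is guaranteed not to find repulsion, whatever the true sign may be.

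## 6 Conclusion and outlook

We have shown that the weak-coupling picture of degenerate and distinguishable Bose polarons has an exact counterpart at arbitrary coupling. Identical bosonic impurities bunch, and without a bare interaction they cannot repel. Their attraction is bounded in terms of single-polaron quantities. In the Fröhlich model, perturbation theory can only underestimate this attraction and the enhancement of a bare interaction. A measured repulsion between degenerate Bose polarons must therefore come from a bare repulsion, from a non-additive coupling to the medium, or from a departure from equilibrium.

The bounds on $F$ are one-sided. It remains to find matching lower bounds, to treat non-degenerate impurities without a scattering assumption, and to determine the sign in a uniform Fermi gas.

## Appendix A: Interacting Bose polarons in the Fröhlich model

### A.1 Path integral

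Let $|0\rangle$ be the phonon vacuum with all impurities at zero momentum. This state is positive in the position representation, so $Z(t)=\langle0|e^{-tH}|0\rangle$ determines the ground-state energy as $t\to\infty$. Integrating out the phonons gives $Z_\sigma=\mathbb E\,e^{S_\sigma}$ and $Z_{\uparrow\downarrow}=\mathbb E\,e^{S_\uparrow+S_\downarrow+S_{\uparrow\downarrow}}$, with

$$S_\sigma=\frac{g_{b\sigma}^2}{2V}\sum_{\mathbf k}\iint d\tau\,d\tau'\,\chi_{\mathbf k}(\tau-\tau')\cos\mathbf k\cdot[\mathbf r_\sigma(\tau)-\mathbf r_\sigma(\tau')],$$

$$S_{\uparrow\downarrow}=\frac1V\sum_{\mathbf k}\iint d\tau\,d\tau'\left[g_{b\uparrow}g_{b\downarrow}\chi_{\mathbf k}(\tau-\tau')-v_{\mathbf k}\delta(\tau-\tau')\right]\cos\mathbf k\cdot[\mathbf r_\uparrow(\tau)-\mathbf r_\downarrow(\tau')].$$

Here $\chi_{\mathbf k}(\tau)=nW_{\mathbf k}^2e^{-E_{\mathbf k}|\tau|}$ for $0<k<\Lambda$ and vanishes otherwise. The symbol $\mathbb E$ averages over free Brownian paths with uniformly distributed starting points. Writing $\langle f\rangle_S=\mathbb E[fe^S]/\mathbb E[e^S]$, we have

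$$F_n=-V\lim_{t\to\infty}\frac{\ln R(t)}t,\qquad R(t)=\langle e^{S_{\uparrow\downarrow}}\rangle_{S_\uparrow+S_\downarrow}.\tag{A1}$$

In this average the two impurities are independent and uniformly distributed, so the mean of $S_{\uparrow\downarrow}$ is $-tv_0/V$. Jensen's inequality proves Result III(a).

### A.2 Correlation inequality

Let $\mathcal C$ be the set of superpositions, with non-negative weights of finite total mass, of functionals $\cos\theta$. Here $\theta=\sum_j\mathbf k_j\cdot\mathbf r_{\sigma_j}(\tau_j)$, and the $\mathbf k_j$ are allowed momenta of the box. The set $\mathcal C$ is closed under sums, products and exponentials. Since $\mathbb E\cos\theta$ is either a Gaussian or zero, $\langle f\rangle_S\ge0$ for $f,S\in\mathcal C$.

Ginibre's inequality [18,19] states that

$$\langle f_1f_2\rangle_S\ge\langle f_1\rangle_S\langle f_2\rangle_S\qquad\text{for }f_1,f_2,S\in\mathcal C.\tag{A2}$$

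To verify it here, take two independent copies $\mathbf r,\mathbf r'$ of the free paths. They can be written as $\mathbf r=\mathbf a+\mathbf b$ and $\mathbf r'=\mathbf a-\mathbf b$, where $\mathbf a$ and $\mathbf b$ are independent, start uniformly, and diffuse with half the variance. Then

$$\cos\theta[\mathbf r]+\cos\theta[\mathbf r']=2\cos\theta[\mathbf a]\cos\theta[\mathbf b],\qquad\cos\theta[\mathbf r]-\cos\theta[\mathbf r']=-2\sin\theta[\mathbf a]\sin\theta[\mathbf b].$$

The difference between the two sides of Eq. (A2) is a positive multiple of $\mathbb E[(f_1-f_1')(f_2-f_2')e^{S+S'}]$. On expanding the exponential, each term becomes a non-negative weight times the square of an average over $\mathbf a$. This proves Eq. (A2).

By differentiation, it follows that $\langle f\rangle_S$ cannot decrease when an element of $\mathcal C$ is added to $S$.

### A.3 Bound on the interaction

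Under the conditions of Result III(b), $S_\uparrow$, $S_\downarrow$ and $S_{\uparrow\downarrow}$ all lie in $\mathcal C$. Increasing $|g_{b\sigma}|$ adds elements of $\mathcal C$ to $S_\sigma$ and to $e^{S_{\uparrow\downarrow}}$. Thus $R$ cannot decrease, which proves the monotonicity.

Next, split a total time $\ell t$ into $\ell$ intervals of length $t$. Let $S^{(i)}$ be the part of $S_{\uparrow\downarrow}$ with both times in interval $i$. Then

$$R(\ell t)\ge\mathbb E\,e^{S_{\uparrow\downarrow}}\ge\mathbb E\prod_{i=1}^\ell e^{S^{(i)}}\ge\left(\mathbb E\,e^{S^{(1)}}\right)^\ell.$$

The first step removes $S_\uparrow+S_\downarrow$ from the weight. The second drops an element of $\mathcal C$. The third uses Eq. (A2) with $S=0$ and the stationarity of the free paths. Taking $\ell\to\infty$, we find for every $t$ and $j_0$ that

$$F_n\le-\frac Vt\ln\left[1+\sum_{j=1}^{j_0}\frac{\mathbb E[(S^{(1)})^j]}{j!}\right].\tag{A3}$$

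Averaging over the starting points forces the $j$ momenta to sum to zero. Therefore $V\,\mathbb E[(S^{(1)})^j]$ is a Riemann sum, which converges to an integral $c_j(t)$ with a non-negative integrand.

This integrand depends only on time differences. In $c_j(t)/t$, a configuration that spans a time $s$ thus has weight $\max(0,1-s/t)$. It follows that $c_j(t)/(j!\,t)$ increases with $t$ to a limit $b_j\ge0$. This limit is minus the sum of all diagrams in which $j$ lines are exchanged between two bare impurities at rest. Taking $V$, $t$ and $j_0$ to infinity in this order gives

$$\limsup_{V\to\infty}F_n\le-\sum_{j\ge1}b_j.\tag{A4}$$

Every diagram contributes to $b_j$ with the same sign, so any subset also gives a bound. Using $\mathbb E\,e^{i\mathbf k\cdot[\mathbf r_\sigma(\tau)-\mathbf r_\sigma(0)]}=e^{-\epsilon_{\mathbf k\sigma}|\tau|}$, whose Fourier transform is $D_\sigma$, the first two terms are

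$$b_1=-v_0,\qquad b_2=\frac12\int_{\mathbf k}\int\frac{d\omega}{2\pi}\left(g_{b\uparrow}g_{b\downarrow}\chi_{\mathbf k}-v_{\mathbf k}\right)^2D_\uparrow D_\downarrow.$$

The diagrams that contain only $v$ form the Born series for $-g_{\uparrow\downarrow}$. For $v_{\mathbf k}\le0$, this series converges when $v$ has no bound state or zero-energy resonance. Keeping these diagrams and the remaining terms of $b_2$ gives Eq. (8).

### A.4 Bound on the enhancement

Set $v=0$ and let the paths run over $[-t,t]$. Then $h(\mathbf k)=V\lim_{t\to\infty}\langle\cos\theta_0\rangle_{S_\uparrow+S_\downarrow+S_{\uparrow\downarrow}}$, where $\theta_0=\mathbf k\cdot[\mathbf r_\uparrow(0)-\mathbf r_\downarrow(0)]$.

By Section A.2, we obtain a lower bound by replacing the action with $Y$, the part of $S_{\uparrow\downarrow}$ that has momenta $\pm\mathbf k$ and both times in $[-s,s]$. At fixed $s$ we have $Y=O(1/V)$, uniformly in $t$ and $\mathbf k$, while $\mathbb E\cos\theta_0=0$. Hence

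$$h(\mathbf k)\ge V\,\mathbb E[Y\cos\theta_0]+O(1/V)=g_{b\uparrow}g_{b\downarrow}\iint_{-s}^sd\tau\,d\tau'\,\chi_{\mathbf k}(\tau-\tau')e^{-\epsilon_{\mathbf k\uparrow}|\tau|-\epsilon_{\mathbf k\downarrow}|\tau'|}+O(1/V).$$

Letting $V\to\infty$ and then $s\to\infty$ turns the right side into $h_2(\mathbf k)$. This proves Result III(c).

## References

[1] J. Levinsen, F. M. Marchetti, O. Bleu and M. M. Parish, *Role of impurity statistics and medium constraints in polaron-polaron interactions*, SciPost Phys. **21**, 025 (2026), arXiv:2512.01413.

[2] J. Levinsen, O. Bleu and M. M. Parish, *Medium-enhanced polaron repulsion in a dilute Bose mixture*, arXiv:2409.03406.

[3] J. Bardeen, G. Baym and D. Pines, Phys. Rev. **156**, 207 (1967).

[4] C. Baroni et al., Nat. Phys. **20**, 68 (2024).

[5] L. B. Tan et al., Phys. Rev. X **13**, 031036 (2023).

[6] C. Mora and F. Chevy, Phys. Rev. Lett. **104**, 230402 (2010).

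[7] Z. Yu and C. J. Pethick, Phys. Rev. A **85**, 063616 (2012).

[8] A. Camacho-Guardian and G. M. Bruun, Phys. Rev. X **8**, 031042 (2018).

[9] P. Naidon, J. Phys. Soc. Jpn. **87**, 043002 (2018).

[10] A. Camacho-Guardian, L. A. Peña Ardila, T. Pohl and G. M. Bruun, Phys. Rev. Lett. **121**, 013401 (2018).

[11] R. Pessoa, S. A. Vitiello and L. A. Peña Ardila, *Mediated interactions between Fermi polarons in the strongly interacting regime*, arXiv:2610.37654.

[12] R. L. Frank, E. H. Lieb, R. Seiringer and L. E. Thomas, *Bi-polaron and N-polaron binding energies*, arXiv:1004.1196.

[13] N. Il'in, E. Shpagina and O. Lychkovskiy, *Thermodynamics at zero temperature: inequalities for the ground state of a quantum many-body system*, arXiv:2011.00839.

[14] D. Weingarten, Phys. Rev. Lett. **51**, 1830 (1983); S. Nussinov and M. A. Lampert, Phys. Rep. **362**, 193 (2002).

[15] D. Lee, Phys. Rev. Lett. **98**, 182501 (2007).

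[16] B. Widom, J. Chem. Phys. **39**, 2808 (1963).

[17] E. Feenberg, *Theory of Quantum Fluids* (Academic Press, 1969); E. Krotscheck and M. Saarela, Phys. Rep. **232**, 1 (1993).

[18] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[19] J. Fröhlich and Y. M. Park, Commun. Math. Phys. **59**, 235 (1978).

[20] T. Miyao, *Monotonicity of the polaron energy*, arXiv:1211.0344; *Correlation inequalities for Schrödinger operators*, arXiv:1608.00648.

[21] E. P. Bashkin, Sov. Phys. JETP **51**, 181 (1980).
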